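\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large\bf Circular Orbits and the Full Phase Diagram of Charged Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.8cm
\centerline{\bf Abstract}
\noindent
We give an exact relation between circular orbits of charged particles and black hole thermodynamics. Around a static black hole of mass $M$ and charge $Q$, consider the orbit of radius $r$ with local speed $1/\sqrt2$. Its specific charge $\epsilon$, specific angular momentum $L$ and angular velocity $\Omega$ obey $\frac12\epsilon QL\Omega=M-G(r)$, where $G(r)$ is the free energy of the black hole whose horizon radius is $r$. This holds in every dimension $d\ge4$, in Anti de Sitter and in flat space-time, and it has a Kerr--Newman--AdS extension. The orbits of one static background therefore display the Davies points, the critical point and the first order transition, and they locate the critical point of a black hole in a box. We also classify all circular orbits and show that the special values $l=6Q$, $M=4Q/\sqrt6$ of an earlier classification come from a branch with $L^2<0$. Finally, we prove in all dimensions that a circular orbit of a Reissner--Nordstr\"om(--AdS) black hole can violate the chaos bound only if the heat capacity is positive.

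\section{Introduction}

The motion of test particles probes the geometry of a black hole, and it is natural to ask how much of the thermodynamics it probes as well. Charged black holes are the standard testing ground. Their heat capacity $C_Q$ diverges along the Davies curve~\cite{Davies}. In four dimensions, with cosmological constant $\Lambda=-3/l^2$, this curve is
\begin{equation}\label{davies}
81M^4-12\,l^2M^2+16\,l^2Q^2=0 .
\end{equation}
In Anti de Sitter (AdS) space-time there is also a first order transition between small and large black holes~\cite{Chamblin,KM}, which ends at
\begin{equation}\label{crit}
l=6Q,\qquad M=\frac{4Q}{\sqrt6},\qquad r_+=\sqrt6\,Q .
\end{equation}
Bhamidipati and Mohapatra~\cite{BM} extended the flat space classification of charged circular orbits~\cite{PQR} to AdS and found the point (\ref{crit}) among its limiting values. They left open whether this is a coincidence, and predicted a similar link for black holes in a box.\\

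\noindent
Most other work follows Wei and Liu~\cite{WL}, who plotted the photon orbit radius against the temperature and found van der Waals behaviour. The same has been done with rotation~\cite{WLW}, with time-like orbits~\cite{Zhang} and with Lyapunov exponents~\cite{Guo}. A general version is due to You and Yang~\cite{YY}, who show that the orbit radius jumps at a first order transition, with the same critical exponent as the horizon radius. These results compare different space-times and take the temperature of each as an input, so the transition is located by thermodynamics and then read off in orbital variables.

A link of another kind involves the chaos bound $\lambda\le\kappa$~\cite{MSS,HT} between the Lyapunov exponent of an orbit and the surface gravity. Lei and Ge~\cite{LG} obtained a near-horizon condition for its violation in four dimensions. Lei, Ge and Dalui~\cite{LGD} then observed numerically, for $\Lambda=0$ and $d=4,5,6$, that violations occur only when $C_Q>0$. See also~\cite{PSB} for bounds on these exponents in the Reissner--Nordstr\"om (RN) geometry.\\

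\noindent
Our main finding is that the orbits of a \emph{single} space-time reproduce the free energy itself. On circular orbits whose specific angular momentum equals their radius,
\begin{equation}\label{mainintro}
\tfrac12\,\epsilon\,Q\,L\,\Omega=M-G(r).
\end{equation}
No thermodynamic quantity enters the left side. Its turning points are the Davies points, these merge at the critical point, and an equal area rule gives the coexisting phases. Among products of powers of $\epsilon$, $L$ and $\Omega$ at fixed speed, no essentially different one detects the Davies points.

We also answer both questions of~\cite{BM}. The limiting values found there trace out the whole curve (\ref{davies}), but they do so only for $d=4$, and they do not bound any set of real orbits. The critical point in a box is likewise invisible in the existence of orbits, but it does follow from (\ref{mainintro}). Lastly, we prove the observation of~\cite{LGD} for all $d\ge4$ and all $\Lambda\le0$.\\

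\noindent
Section 2.1 sets up the orbit equations. Section 2.2 derives (\ref{mainintro}) and the phase diagram, and Section 2.3 adds rotation. The classification is in Section 2.4 and the chaos bound in Section 2.5. Section 3 treats the box and concludes.

\section{Charged Test Particles around Black Holes in AdS}

\subsection{Equations for Circular Orbits}

We work in Einstein gravity in $d=n+3\ge4$ dimensions, with Newton's constant, $c$ and $\hbar$ equal to one. Let $\omega$ be the area of the unit $(n+1)$-sphere. The backgrounds are
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{n+1}^2,\qquad
f=\frac{4\pi r\,[\cM(r)-M]}{(n+1)S(r)},\qquad S(r)=\frac{\omega r^{n+1}}4 ,
\end{equation}
where the function $\cM$ does not depend on the mass $M$ and has $\cM'>0$ outside the horizon $r_+$. The gauge potential is $-\Phi\,dt$, with electric field $\cE=-\Phi'=\pi Q/S$ and $Q>0$. The main example is RN-AdS,
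\begin{equation}\label{rn}
f=1-\frac{m}{r^n}+\frac{q^2}{r^{2n}}+\frac{r^2}{l^2},\qquad
m=\frac{16\pi M}{(n+1)\omega},\qquad q^2=\frac{32\pi^2Q^2}{n(n+1)\omega^2},
\end{equation}
with $l=\infty$ allowed. For $d=4$ one has $m=2M$ and $q=Q$.

The member of the family (\ref{metric}) with horizon radius $r$ has mass $\cM(r)$ and entropy $S(r)$. Its temperature, free energy and heat capacity at fixed charge are
\begin{equation}\label{thermo}
T=\frac{\cM'}{S'},\qquad G=\cM-TS,\qquad C_Q=\frac{TS'}{T'},
\end{equation}
so that $G'=-ST'$. Differentiating $r^nf$ gives, for every $M$ and every $r$,
\begin{equation}\label{Tr}
f'+\frac{nf}{r}=4\pi T(r).
\end{equation}
The fact that one metric function encodes the temperatures of the whole family is familiar from horizon thermodynamics and dilaton gravity~\cite{Pad,GM}.

Take a particle with charge to mass ratio $\epsilon$, and with energy $E$ and angular momentum $L\ge0$ per unit mass. It moves in a plane, with $f\dot t=K\equiv E-\epsilon\Phi>0$, $r^2\dot\phi=L$ and
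\begin{equation}\label{radial}
\dot r^2=K^2-U^2,\qquad U=\sqrt{f\,(1+L^2/r^2)} .
\end{equation}
Circular orbits are the stationary points of $V=\epsilon\Phi+U$, with $E=V$. Let $v$ be the speed measured by a static observer and $\gamma=(1-v^2)^{-1/2}$. On such an orbit
\begin{equation}\label{kin}
L=\gamma vr,\qquad K=\gamma\sqrt f,\qquad \Omega\equiv\frac{d\phi}{dt}=\frac{v\sqrt f}{r},
\end{equation}
and $V'=0$ reads
\begin{equation}\label{force}
\epsilon\,\cE K=\gamma^2\Big(\frac{f'}{2}-\frac{v^2f}{r}\Big).
\end{equation}
Each radius with $f>0$ and each speed $0\le v<1$ is thus realised by exactly one value of $\epsilon$.

\subsection{Free Energy and Phase Diagram from Circular Orbits}

Multiply (\ref{force}) by $S/(2\pi\gamma^2)$, and eliminate $f'$ with (\ref{Tr}) and $f$ with (\ref{metric}). This gives
\begin{equation}\label{general}
\frac{\epsilon QK}{2\gamma^2}=TS-w\,(\cM-M),\qquad w=\frac{n+2v^2}{n+1}.
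\end{equation}
Whatever the dimension, $w=1$ precisely when $v^2=1/2$. Then $\gamma^2=2$, $L=r$ and $K=2L\Omega$, and we obtain the main result.

\medskip\noindent
\emph{At every radius outside the horizon there is exactly one circular orbit with $L=r$. It is time-like, with speed $1/\sqrt2$, and it satisfies}
\begin{equation}\label{main}
\boxed{\;X(r)\equiv\tfrac12\,\epsilon\,Q\,L\,\Omega=M-G(r).\;}
\end{equation}

\noindent
On these orbits $f=2r^2\Omega^2$ and $f'=2r\Omega(\Omega+\epsilon\cE)$. The same orbit therefore also gives the entropy, temperature and mass of the black hole of radius $r$:
\begin{equation}\label{dict}
S=\frac{\omega L^{n+1}}4,\qquad
T=\frac{L\Omega}{2\pi}\big[\epsilon\cE+(n+1)\Omega\big],\qquad
\cM-M=\frac{n+1}{2\pi}\,SL\Omega^2 .
\end{equation}
The form of $\cM$ was not used, and $\cE$ entered only through its value at the orbit. Hence (\ref{main}) also covers nonlinear electrodynamics, with $Q$ replaced by the local flux $\cE S/\pi$.

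Since $X'=ST'$, the phase structure can be read from the graph of $X$.
\begin{enumerate}
\item[(i)] The slope $X'(r)$ has the sign of $C_Q(r)$, and it vanishes exactly at the Davies points.
\item[(ii)] The critical points, $T'=T''=0$, are exactly the points with $X'=X''=0$.
\item[(iii)] Two black holes of radii $r_1$ and $r_2$ have equal temperature and free energy if and only if
\begin{equation}\label{area}
X(r_1)=X(r_2)\equiv X_*,\qquad \int_{r_1}^{r_2}(X-X_*)\;d\big(L^{-(d-2)}\big)=0 .
\end{equation}
\end{enumerate}
In (iii) the first condition says $G(r_1)=G(r_2)$. Given this, an integration by parts yields $T(r_2)-T(r_1)=\int dX/S=-\int(X-X_*)\,d(1/S)$, which gives the second.

The background mass only shifts $X$ by a constant and restricts its domain to $r>r_+$. In particular, the orbits around the extremal RN-AdS black hole describe all non-extremal black holes with the same $Q$ and $l$. For (\ref{rn}),
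\begin{equation}\label{Tprime}
\frac{4\pi r^2X'}{S}=4\pi r^2T'=-n+n(2n+1)\frac{q^2}{r^{2n}}+(n+2)\frac{r^2}{l^2}.
\end{equation}
The right side is convex in $r$ and decreasing in $l$. It has a double zero at
\begin{equation}
r_c^{2n}=(n+1)(2n+1)q^2,\qquad l_c^2=\frac{(n+1)(n+2)}{n^2}\,r_c^2,
\end{equation}
which is the critical point of~\cite{Chamblin}. For $l\le l_c$ no two orbits of the family have the same $X$. For $l_c<l<\infty$, in the extremal background, there is a window of values of $X$ each shared by three orbits. The critical point is thus a bifurcation of real orbits.

In four dimensions $X=M-\frac14(r+3Q^2/r-r^3/l^2)$ and $l_c=6Q$. For $l>6Q$, (\ref{area}) is solved by
\begin{equation}
r_{1,2}=\tfrac12\Big(\sqrt{l^2-2Ql}\mp\sqrt{l^2-6Ql}\Big),\qquad X_*=M-Q\sqrt{1-2Q/l},
\end{equation}
which is the known coexistence line~\cite{SS}.\\

\noindent
Orbits determine the metric, so it is no surprise that some procedure recovers the thermodynamics from them. The content of (\ref{main}) is that a product of the data of one orbit suffices. Moreover, the speed and the product are forced.

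\medskip\noindent
\emph{Fix a speed $0<v<1$ and let $\mathcal O=|\epsilon|^{\alpha}\Omega^{\beta}L^{\delta}$, with exponents not all zero. Suppose that $d\mathcal O/dr=0$ at one Davies point $r_D>r_+$, for all background masses in some interval. Then $v=1/\sqrt2$ and $\alpha=\beta=\delta$.}

\medskip\noindent
Indeed, (\ref{kin}) gives $\mathcal O\propto|\epsilon K|^{\alpha}f^{(\beta-\alpha)/2}r^{\delta-\beta}$. Put $s=(\cM-M)/(TS)$, evaluated at $r_D$. There $r\cM'=r(TS)'=(n+1)TS$, so (\ref{metric}) and (\ref{general}) give
\begin{equation}
r\frac{d\ln\mathcal O}{dr}\bigg|_{r_D}=\frac{\alpha(n+1)(1-w)}{1-ws}+\frac{\beta-\alpha}{2}\Big(\frac{n+1}{s}-n\Big)+\delta-\beta .
\end{equation}
This rational function of $s$ vanishes on an interval, and hence identically. The pole at $s=0$ forces $\beta=\alpha$. If $\alpha=0$ then $\delta=0$ too, which is excluded. The pole at $s=1/w$ then forces $w=1$, and what remains is $\delta=\beta$.

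\subsection{Inclusion of Rotation}

On the equator of the four-dimensional Kerr--Newman--AdS black hole, the metric and gauge potential are
\begin{equation}
ds^2=-\frac{\Delta}{r^2}\,\theta_0^2+\frac{r^2dr^2}{\Delta}+\frac{\theta_1^2}{r^2},\qquad A=-\frac{q_0}{r}\,\theta_0 .
\end{equation}
Here $\theta_0=dt-a\,d\phi/\Xi$, $\theta_1=(r^2+a^2)d\phi/\Xi-a\,dt$, $\Xi=1-a^2/l^2>0$ and
\begin{equation}
\Delta=(r^2+a^2)(1+r^2/l^2)-2m_0r+q_0^2\equiv2r\,[\hat m(r)-m_0].
\end{equation}
The mass is $M=m_0/\Xi^2$. The black hole with the same $a,q_0,l$ and horizon radius $r$ has $S=\pi(r^2+a^2)/\Xi$ and $T=r\hat m'/[2\pi(r^2+a^2)]$~\cite{CCK}. Its free energy is therefore $G=\hat m/\Xi^2-r\hat m'/(2\Xi)$.

With $j=\Xi L-aE$ and $P=Er^2-aj-\epsilon q_0r$, the normalisation of the velocity reads
\begin{equation}
r^4\dot r^2=P^2-\Delta\,(r^2+j^2).
\end{equation}
The analogue of $L=r$ is $j=\sigma r$ with $\sigma=\pm1$. This again means speed $1/\sqrt2$, now relative to the Carter frame defined by $\theta_0$ and $\theta_1$. The conditions for a circular orbit become
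\begin{equation}
P^2=2r^2\Delta,\qquad PP'=r^2\Delta'+r\Delta,\qquad\text{where}\quad P'=\frac{2P}{r}+2\sigma a+\epsilon q_0 .
\end{equation}
It follows that
\begin{equation}
(\epsilon q_0+2\sigma a)P=r^2\Delta'-3r\Delta=4r^2\Big[\frac{r\hat m'}2-(\hat m-m_0)\Big].
\end{equation}
For $q_0\ne0$ these equations fix $P>0$, then $\epsilon$, then $E$ and $L$, so the orbit exists at every $r>r_+$. Using $\hat m-m_0=P^2/(4r^3)$, we obtain
\begin{equation}\label{rot}
\frac{(\epsilon q_0+2\sigma a)P}{4\,\Xi\,r^2}-\frac{a^2P^2}{4\,l^2\,\Xi^2r^3}=M-G(r).
\end{equation}
For $a=0$ one has $P=r^2K$, and this is (\ref{main}). One rotating background scans the black holes of fixed $a$. To obtain $G$ at fixed black hole angular momentum, a one-parameter family of backgrounds is needed.

\subsection{Classification of Circular Orbits and the Davies Curve}

We return to the static case and count the orbits with given $r$ and $\epsilon$. Put $p=rf'-2f$, which vanishes on photon spheres. Then (\ref{force}) becomes
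\begin{equation}\label{quad}
2r\sqrt f\,\cE\,\epsilon=p\,\gamma+\frac{2f}{\gamma},\qquad \gamma\ge1 .
\end{equation}
Two charges are distinguished, that of a particle at rest and, for $p>0$, that of a double root:
\begin{equation}
\epsilon_0=\frac{f'}{2\sqrt f\,\cE},\qquad \epsilon_*=\frac{\sqrt{2p}}{r\cE},\qquad
\epsilon_0-\epsilon_*=\frac{(\sqrt p-\sqrt{2f})^2}{2r\sqrt f\,\cE}.
\label{eps}
\end{equation}
For $p\ge2f$ the right side of (\ref{quad}) increases with $\gamma$ to $+\infty$. For $0<p<2f$ it first falls to a minimum at $\gamma^2=2f/p$ and then increases to $+\infty$. It decreases to $0$ if $p=0$, and to $-\infty$ if $p<0$. This proves Table~1, which holds in any dimension wherever $f>0$, including around naked singularities.

\begin{table}[ht]
\centering
\caption{Number of circular orbits with $L\ge0$. There are none for other values of $\epsilon$.}
\medskip
\begin{tabular}{|c|c|c|c|}\hline
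Region & Condition & One orbit & Two orbits\\ \hline
A & $p\ge2f$ & $\epsilon\ge\epsilon_0$ & never\\
B & $0<p<2f$ & $\epsilon=\epsilon_*$ or $\epsilon>\epsilon_0$ & $\epsilon_*<\epsilon\le\epsilon_0$\\
C & $p=0$ & $0<\epsilon\le\epsilon_0$ & never\\
D & $p<0$ & $\epsilon\le\epsilon_0$ & never\\ \hline
\end{tabular}
\end{table}

Now take a non-extremal RN-AdS black hole with $d=4$ and $l$ finite. Then
\begin{equation}
Q^2\epsilon_*^2=2r^2p=-4r^2+12Mr-8Q^2,\qquad
h\equiv\frac{r^2}{2}(2f-p)=2r^2-5Mr+3Q^2+\frac{r^4}{l^2}.
\end{equation}
The function $h$ is convex and negative at $r_+$, so it has a single zero $r_s>r_+$. Also $p$ is positive from $r_+$ up to $r_\gamma=\frac12(3M+\sqrt{9M^2-8Q^2})$, and negative beyond. Since $h(r_\gamma)>0$, the regions A to D are $(r_+,r_s]$, $(r_s,r_\gamma)$, $\{r_\gamma\}$ and $(r_\gamma,\infty)$.

The curve $\epsilon_*$ has its only maximum at $r=3M/2$. For $\epsilon_0$, use $x=1/r$, so that $Q\epsilon_0=-\partial_x\sqrt f$. Then $d\epsilon_0/dr$ has the sign of
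\begin{equation}
\Pi=2ff_{xx}-f_x^2,\qquad\text{and}\qquad \Pi_x=2ff_{xxx}=-\frac{48f}{l^2x^5}<0 .
\end{equation}
As $\Pi$ is negative at the horizon and positive at large $r$, $\epsilon_0$ has exactly one turning point, a minimum $r_m$. The shape of the allowed set in the $(r,\epsilon)$ plane is decided by the position of $r_m$.

By (\ref{eps}), $\epsilon_0$ and $\epsilon_*$ are tangent at $r_s$. Hence $r_m<r_s$ if and only if $r_s<3M/2$. Because $h$ increases for $r\ge3M/2$, this is equivalent to $h(3M/2)>0$. At the photon sphere $f_x=-2rf$, so $\Pi(r_\gamma)=4f\,(2r_\gamma^4/l^2-r_\gamma^2+2Mr_\gamma)$, and $r_m>r_\gamma$ if and only if this is negative. These two conditions give Table~2.

\begin{table}[ht]
\centering
\caption{The three classes of four-dimensional RN-AdS black holes. Equalities give the boundaries.}
\medskip
\begin{tabular}{|c|c|c|}\hline
Class & Parameters & Minimum of $\epsilon_0$\\ \hline
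I & $27M^4>16\,l^2(M^2-Q^2)$ & $r_m<r_s$\\
II & both other inequalities reversed & $r_s<r_m<r_\gamma$\\
III & $l^2(r_\gamma-2M)>2r_\gamma^3$ & $r_\gamma<r_m$\\ \hline
\end{tabular}
\end{table}

At the critical point (\ref{crit}), with $Q=1$, one has $27M^4=192$ and $16l^2(M^2-Q^2)=960$. Also $r_\gamma=2+\sqrt6$, so $l^2(r_\gamma-2M)=72-12\sqrt6<2r_\gamma^3$. \emph{The critical point lies in the interior of class II, so the classification does not change there.}\\

\noindent
We can now explain the limiting values of~\cite{BM}. They are
\begin{equation}\label{BM}
M^2=\tfrac{2}{27}\Big(l^2\pm l\sqrt{l^2-36Q^2}\Big),
\end{equation}
and they merge at $l=6Q$. These are the two roots of (\ref{davies}), which is the equation $f(3M/2)=0$. Indeed (\ref{Tprime}) and $f(r_+)=0$ give $2\pi r_+^3T'(r_+)=3M-2r_+$. So (\ref{BM}) is the entire Davies curve, and it states that the maximum of $\epsilon_*$ lies on the horizon.

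However, $\epsilon^2\ge\epsilon_*^2$ only makes $L^2$ real. Near the horizon, in region A, the double root has $\gamma^2=2f/p<1$, and therefore $L^2<0$. The true boundary there is $\epsilon_0$, which diverges as $r\to r_+$. The agreement with the Davies curve is also special to four dimensions. In general $\epsilon_*^2\propto r^{2n}p$, and (\ref{Tr}) gives
\begin{equation}
\frac{d\ln\epsilon_*^2}{dr}\bigg|_{r_+}=\frac{f''}{f'}+\frac{2n-1}{r_+}=\frac{T'}{T}+\frac{d-4}{r_+}.
\end{equation}
The relation (\ref{main}) has neither of these defects.

\subsection{Instability of Orbits and the Sign of the Heat Capacity}

Consider a non-extremal black hole (\ref{rn}), with $\kappa=2\pi T(r_+)$. Radial perturbations of a circular orbit behave as $e^{\pm\lambda t}$. As shown in Appendix A,
\begin{align}
\lambda^2&=W(r)-(1-v^2)\Big[\frac{ff'}{r}+(n-1+v^2)\frac{f^2}{r^2}\Big],\label{lam}\\
W&=\frac{f'^2}{4}-\frac{ff''}{2}-(n-1)\Big(\frac{ff'}{2r}-\frac{f^2}{r^2}\Big),\label{W}
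\end{align}
where $W$ is the large $L$ limit used in~\cite{LGD}. The combination $r^{2n+1}f'=nmr^n-2nq^2+2r^{2n+2}/l^2$ is positive at $r_+$ and increasing. So $f'>0$ outside the horizon, and $\lambda^2<W$ for every orbit. Also $W(r_+)=\kappa^2$. The key step is the identity
\begin{equation}\label{Wprime}
W'=-\frac{(n-1)\,p^2}{2r^3}-\frac{n(n+2)f}{r^{2n+3}}\,\big[mr^n-2(n+1)q^2\big],
\end{equation}
also derived in Appendix A. The square bracket increases with $r$. By (\ref{Tprime}) and $f(r_+)=0$, its value at the horizon is
\begin{equation}\label{bracket}
mr_+^n-2(n+1)q^2=\frac{2r_+^{2n+2}}{n}\Big(\frac{d-2}{l^2}-\frac{d\kappa}{dr_+}\Big),
\end{equation}
with the derivative taken at fixed $Q$ and $l$. If this is non-negative, $W$ decreases strictly on $r>r_+$, and we conclude:

\medskip\noindent
\emph{For any $d\ge4$ and $0<l\le\infty$, if $d\kappa/dr_+\le(d-2)/l^2$, then every circular orbit has $\lambda^2<\kappa^2$. In particular, an orbit with $\lambda\ge\kappa$ can exist only if $C_Q$ is positive and finite.}

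\medskip\noindent
For $d=4$ the condition is sharp. The first term of (\ref{Wprime}) is then absent. If (\ref{bracket}) is negative, $W>\kappa^2$ just outside the horizon, and orbits there with $v$ close to $1$ have $\lambda>\kappa$. The inequality $Mr_+<2Q^2$, obtained in~\cite{LG} from a near-horizon expansion, is therefore necessary and sufficient for a violation anywhere in the exterior.

\section{Remarks on Black Holes in a Box}

We have seen that the phase diagram in AdS is carried by the orbits with $L=r$, whereas the existence of orbits does not signal the critical point. The same is true in a box of radius $r_B$. Without charge, the heat capacity in a box diverges when the wall is at the photon sphere~\cite{York,AL}; see~\cite{Riojas} for recent extensions. This is known to fail with charge in the grand canonical ensemble~\cite{FL}. As in~\cite{BM}, we fix the charge.

For a black hole of radius $r$, the wall temperature is $T_B=T(r)/\sqrt{f(r_B)}$, with $f$ evaluated at mass $\cM(r)$. Thus $T_B\propto T/\sqrt D$ at fixed $r_B$, where $D=\cM(r_B)-\cM(r)>0$. Denote derivatives with respect to $S$ by subscripts. Since $D_S=-T$,
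\begin{equation}
\frac{\partial T_B}{\partial S}\propto D^{-3/2}Z,\qquad Z=D\,T_S+\frac{T^2}{2},\qquad Z_S=D\,T_{SS}.
\end{equation}
A critical point has $Z=Z_S=0$, that is, $T_{SS}=0$, $T_S<0$ and $D=-T^2/(2T_S)$. When $\cM$ is unbounded, as for (\ref{rn}), the last equation always has a unique solution $r_B$. On the other hand, (\ref{main}) gives $dX/d(S^2)=T_S/2$, and $S^2\propto L^{2(d-2)}$. Hence:

\medskip\noindent
\emph{A black hole of radius $r$ is critical in some box if and only if $X$, as a function of $L^{2(d-2)}$, has negative slope and vanishing second derivative at $L=r$. The radius of that box is then fixed by orbital data through (\ref{dict}).}

\medskip\noindent
In flat space-time $\cM\propto r^n+q^2r^{-n}$, and $T_{SS}=\cM_{SSS}=0$ gives
\begin{equation}
r^{2n}=\frac{(2n+1)(3n+2)}{n+2}\,q^2 .
\end{equation}
For $d=4$ this is $r=\sqrt5\,Q$, with $\cM=3Q/\sqrt5$ and $D=2Q/\sqrt5$. Then $\cM(r_B)=\sqrt5\,Q$, so $Q/r_B=\sqrt5-2$, which is the known critical point~\cite{CV,Lund}.

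The existence of orbits, by contrast, does not single out this point. For $d=4$ and $l=\infty$ one has $\Pi=4(Q^2-M^2)<0$ and $h(3M/2)<0$. Both boundary curves of Table~1 therefore decrease wherever they apply. The wall leaves the test particle equations unchanged and only removes the radii $r>r_B$, so the pattern changes only when $r_B$ crosses $r_s$ or $r_\gamma$. At the critical point,
\begin{equation}
r_s<r_\gamma=\frac{9+\sqrt{41}}{2\sqrt5}\,Q<(2+\sqrt5)\,Q=r_B .
\end{equation}
The link predicted in~\cite{BM} thus exists, but it runs through (\ref{main}).\\

\noindent
Some questions remain open. The derivation of (\ref{main}) uses the linear dependence of $f$ on $M$, so it does not cover higher curvature gravity or scalar hair. We have not obtained the phase diagram at fixed angular momentum from a single rotating background. For $d>4$, our condition for $\lambda<\kappa$ is sufficient, and we have not determined the exact threshold.

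\appendix
\section{Appendix}

Near a circular orbit, (\ref{radial}) gives $(dr/dt)^2\simeq(2f^2/U)(E-V)$, so $\lambda^2=-f^2V''/U$. On the orbit $\epsilon\Phi'=-U'$, and the Coulomb field obeys $\Phi''=-(n+1)\Phi'/r$. Hence $V''=U''+(n+1)U'/r$. At fixed $L$, with $v^2=L^2/(r^2+L^2)$,
\begin{equation}
\frac{U'}{U}=\frac{f'}{2f}-\frac{v^2}{r},\qquad
\frac{U''}{U}=\frac{f''}{2f}-\frac{f'^2}{4f^2}-\frac{v^2f'}{rf}+\frac{v^2(3-v^2)}{r^2}.
\end{equation}
Therefore
\begin{equation}
\lambda^2=\frac{f'^2}{4}-\frac{ff''}{2}+\Big(v^2-\frac{n+1}{2}\Big)\frac{ff'}{r}+v^2(n-2+v^2)\frac{f^2}{r^2},
\end{equation}
which is (\ref{lam}). Differentiating (\ref{W}) gives, for any $f$,
\begin{align}
W'&=-\frac{ff'''}{2}-(n-1)\Big(\frac{f'^2+ff''}{2r}-\frac{5ff'}{2r^2}+\frac{2f^2}{r^3}\Big)\nonumber\\
&=-\frac{(n-1)(rf'-2f)^2}{2r^3}-\frac f2\Big(f''+\frac{(n-1)f'}{r}\Big)' .
\end{align}
For the metric (\ref{rn}),
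\begin{equation}
f''+\frac{(n-1)f'}{r}=-\frac{2nm}{r^{n+2}}+\frac{2n(n+2)q^2}{r^{2n+2}}+\frac{2n}{l^2},
\end{equation}
and (\ref{Wprime}) follows.

\end{document}
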